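\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\kg}{\kappa_g}
\newcommand{\kf}{\kappa_f}
\newcommand{\tU}{\tilde U}
\newcommand{\tK}{\tilde K}
\newcommand{\tF}{\tilde F}
\newcommand{\tN}{\tilde N}
\newcommand{\Sc}{\mathcal R}
\newcommand{\Gr}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\rb}{\rho^{\mathrm b}}
\newcommand{\trb}{\tilde\rho^{\mathrm b}}
\newcommand{\rmt}{\rho^{\mathrm m}}

\title{Bimetric polytropes with a real graviton mass\\ and without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the constraint equations of the Hassan--Rosen bimetric theory on asymptotically flat maximal slices with conformally related spatial metrics. The Fierz--Pauli mass is real, no symmetry is assumed, and the data may contain moving dust, gravitational waves and black holes. For an explicit range of interaction parameters with nonempty interior, a solution exists for free data of any size. Its distance from the corresponding solution in general relativity is bounded uniformly in the graviton mass. We obtain the ratio of the two lapses in closed form and give conditions under which it is positive. We also prove a positive energy theorem for this class of data. The conformal relation is essential here: in every model except the pure $\beta_2$-model, the vacuum constraints have smooth solutions on $\mathbb R^3$ whose exterior is exactly Schwarzschild with negative mass.

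\medskip\noindent
\textsc{Keywords:} Ghost-free bimetric theory, Constraint equations, Positive energy
\end{abstract}

\section{Introduction}

A study of gravitational collapse begins with a solution of the constraint equations. In general relativity (GR), this step is well understood. On an asymptotically flat maximal slice, the conformal method \cite{Lich,York} reduces the constraints to a linear equation and the Lichnerowicz equation. The latter is solvable precisely when the conformal class has positive Yamabe type \cite{CantorBrill,Maxwell}.

Much less is known in the Hassan--Rosen (HR) bimetric theory \cite{HR,HK,HL}. Kocic, Torsello, H\"og\aa s and M\"ortsell \cite{KTHM} reduced the constraints for a spherical dust cloud at rest to a pair of Lane--Emden type equations. They computed the solutions, which they called \emph{bimetric polytropes}, and evolved them for a short time. Their regular solutions oscillate at large radii, and they report that the construction requires parameters for which the Fierz--Pauli mass is imaginary. This leaves several questions:
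\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item Are there asymptotically flat polytropes when the graviton mass is real?
\item Can spherical symmetry, time symmetry and conformal flatness be dropped?
\item How far are the data from those of GR?
\item Is the ratio of the lapses positive, as an evolution requires?
\item Is the total energy positive?
\end{enumerate}

Here we address these questions analytically. We build on the 3+1 equations of \cite{Kocic}. The ratio of lapses was computed in spherical symmetry in \cite{KLT}, and the obstacles to exact inhomogeneous dust solutions are described in \cite{HTM}. For massive gravity with a flat reference metric, time symmetric data were studied in \cite{Volkov,AKW}. In that theory, Volkov \cite{Volkov} found evidence that regular asymptotically flat solutions of the constraints have positive energy. We know of no earlier existence theorem for the bimetric constraints with arbitrary dust, even in spherical symmetry.

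The remainder of this section states the results and fixes the notation. The data are constructed in section~\ref{sec:id}. Their lapses and energy are the subject of section~\ref{sec:prop}, and section~\ref{sec:disc} lists what remains open.

\subsection{Summary of results}

We take the two spatial metrics to be conformally related, $\varphi=R^2\gamma$. The interaction then enters through one quadratic polynomial,
\begin{equation}
Q(R):=\beta_1+2\beta_2R+\beta_3R^2,\qquad m^2=(\kg+\kf)\,Q(1),
\end{equation}
where $m$ is the Fierz--Pauli mass \cite{HSS}. Our main observation is that the two scalar constraints form a cooperative elliptic system wherever $Q>0$.

The main result is theorem~\ref{thm:main}. Suppose that $Q>0$ for all $R>0$. This holds if $\beta_1,\beta_2,\beta_3$ are nonnegative and not all zero, and also if $\beta_1,\beta_3>0$ and $\beta_2>-\sqrt{\beta_1\beta_3}$. Then \emph{any} free data of the conformal method on a scalar-flat background yield asymptotically flat bimetric data. In every other model with $m^2>0$, the same is true if the Newtonian potential is small, or if the sources are small compared with $m^2$. The conformal factor of $\gamma$ differs from its GR value by $O(\kg/\kf)$, with an explicit constant that does not depend on the $\beta_n$.

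Thus an imaginary mass is not needed. In fact, it is incompatible with finite energy for the nontrivial vacuum polytropes (proposition~\ref{prop:tach}).

Theorem~\ref{thm:lapse} gives the ratio of lapses for our data. It is positive near the GR limit for arbitrary free data. In an open set of models, it is also positive for every graviton mass and every density, provided that the potential stays below a fixed threshold.

Theorem~\ref{thm:pos} shows that conformally related maximal data with $Q>0$ have nonnegative energy, which vanishes only for flat space. Theorem~\ref{thm:neg} shows that positivity fails without the conformal relation.

\subsection{Basic equations}

Let $S=(g^{-1}f)^{1/2}$ be the principal square root, and let $e_n$ be the elementary symmetric polynomials. With matter coupled to $g$, the field equations are
\begin{align}
G_g&=\kg(V_g+T),& V_g&=-\sum_{n=0}^3\beta_nY_n(S),\\
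G_f&=\kf V_f,& V_f&=-\sum_{n=0}^3\beta_{4-n}Y_n(S^{-1}).
\end{align}
Here $\kg,\kf>0$, $Y_{-1}=0$ and $Y_n(S)=e_n(S)-SY_{n-1}(S)$, so that $\delta e_{n+1}=\tr(Y_n\,\delta S)$. The conventions are those of \cite{KTHM}, with the overall scale absorbed in the $\beta_n$. Conservation of $T$ implies $\nabla\cdot V_g=0$.

We fix $\beta_0$ and $\beta_4$ by requiring that Minkowski space with $f=g$ is a solution. Then
\begin{align}
U(R)&:=\beta_0+3\beta_1R+3\beta_2R^2+\beta_3R^3=3\int_1^RQ(t)\,\dd t,\label{eq:U}\\
\tU(R)&:=\beta_4+\frac{3\beta_3}{R}+\frac{3\beta_2}{R^2}+\frac{\beta_1}{R^3}=-3\int_1^R\frac{Q(t)}{t^4}\,\dd t.\label{eq:tU}
\end{align}
We also use the abbreviations
\begin{equation}
\Theta:=\kf R^2\tU-\kg U,\qquad
\theta_g:=\frac{\kf}{\kg+\kf},\qquad \theta_f:=1-\theta_g,\qquad
\bar\kappa:=\theta_g\kg=\theta_f\kf.
\end{equation}

\paragraph{The 3+1 decomposition.}
The initial data on a slice $\Sigma$ are the spatial metrics $\gamma,\varphi$, the extrinsic curvatures $K,\tK$, the matter fields, and a separation vector $p$ that measures the difference of the shifts \cite{Kocic}. We always set $p=0$ on $\Sigma$. The extrinsic curvatures are regarded as $(1,1)$ tensors, with traces $k,\tilde k$, and $K\cdot\tK:=\tr(K\tK)$. The connections of $\gamma,\varphi$ are $D,\tilde D$, and $\Sc$ denotes scalar curvature. The ratio of the lapse of $f$ to that of $g$ is denoted by $c$.

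The slice is smooth, connected and oriented. A metric on it is \emph{asymptotically flat} if $\Sigma$ consists of a compact set and finitely many ends, each with a chart in which the metric is $\delta_{ij}+O_2(r^{-1})$. Here $O_j(r^{-s})$ means that the derivatives of order $i\le j$ are $O(r^{-s-i})$. Bimetric data are asymptotically flat if both metrics are so in the same charts, $K,\tK=O_1(r^{-2})$, and the scalar curvatures and the matter density are $O(r^{-4})$. Each end then has two finite ADM energies, $E_g$ and $E_f$.

\section{Initial data}\label{sec:id}

\subsection{Constraint equations}

\paragraph{Bimetric sources.}
Let $X=(\gamma^{-1}\varphi)^{1/2}$ and $\mathsf Q=\sum_{n=1}^3\beta_nY_{n-1}(X)$. For $p=0$, the bimetric currents vanish. The energy density and the stress of $V_g$ are
\begin{equation}\label{eq:src}
\rb=\sum_{n=0}^3\beta_ne_n(X),\qquad J^{\mathrm b}=-\rb+(X-c)\,\mathsf Q .
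\end{equation}
Those of $V_f$ follow by replacing $(X,c,\beta_n)$ with $(X^{-1},c^{-1},\beta_{4-n})$. If $\varphi=R^2\gamma$, then $\rb=U(R)$, $\trb=\tU(R)$ and $\mathsf Q=Q(R)$.

\paragraph{Bimetric constraints.}
The scalar and vector constraints are
\begin{align}
\Sc_\gamma+k^2-|K|^2&=2\kg(\rb+\rmt),& D_jK^j{}_i-D_ik&=\kg j^{\mathrm m}_i,\label{eq:Cg}\\
\Sc_\varphi+\tilde k^2-|\tK|^2&=2\kf\trb,& \tilde D_j\tK^j{}_i-\tilde D_i\tilde k&=0.\label{eq:Cf}
\end{align}
The theory has one additional constraint \cite{HL,Kocic}. For $p=0$ it reads (see appendix~\ref{app})
\begin{equation}\label{eq:C2}
\tr\big[\mathsf Q\,(K-X\tK)\big]=0.
\end{equation}
For conformally related metrics this is $Q\,(k-R\tilde k)=0$. It therefore holds whenever the slice is maximal in both sectors, whatever the trace-free parts of $K$ and $\tK$ are.

\paragraph{Free data.}
We choose a scalar-flat, asymptotically flat metric $\hat\gamma$, with connection $\hat\nabla$ and Laplacian $\Delta$. The dust is described by a density $\hat D\ge0$ and a one-form $\xi$, the spatial part of its four-velocity. Finally, we choose symmetric trace-free tensors $\sigma,\tilde\sigma$ that solve the linear equations familiar from GR,
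\begin{equation}
\hat\nabla^j\sigma_{ij}=\kg\hat D\xi_i,\qquad \hat\nabla^j\tilde\sigma_{ij}=0 .
\end{equation}
All these fields are smooth, with $\hat D=O_1(r^{-4})$, $\xi=O_1(1)$ and $\sigma,\tilde\sigma=O_1(r^{-2})$. We set
\begin{gather}
\gamma=u^4\hat\gamma,\qquad \varphi=v^4\hat\gamma,\qquad K_{ij}=u^{-2}\sigma_{ij},\qquad \tK_{ij}=v^{-2}\tilde\sigma_{ij},\qquad R=v^2/u^2,\\
\rmt=u^{-6}\hat D\,\big(1+u^{-4}|\xi|^2\big)^{1/2},\qquad j^{\mathrm m}_i=u^{-6}\hat D\xi_i ,
\end{gather}
where the norms of the free data are taken with $\hat\gamma$. The vector constraints and \eqref{eq:C2} then hold identically. The scalar constraints become
\begin{subequations}\label{eq:sys}
\begin{align}
-4\Delta u&=\kg u^5U(R)+F(x,u),& F&:=\tfrac12|\sigma|^2u^{-7}+\kg\hat Du^{-1}\big(1+u^{-4}|\xi|^2\big)^{1/2},\\
-4\Delta v&=\kf v^5\tU(R)+\tF(x,v),& \tF&:=\tfrac12|\tilde\sigma|^2v^{-7}.
\end{align}
\end{subequations}
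We look for positive solutions with $u,v\to1$ in every end. The sources $F$ and $\tF$ are nonnegative, and nonincreasing in $u$ and $v$, respectively.

For flat $\mathbb R^3$, radial $\hat D$ and $\xi=\sigma=\tilde\sigma=0$, this is the Lane--Emden system of \cite{KTHM}. Another admissible choice is a Brill--Lindquist metric \cite{BL} with conformally rescaled Bowen--York tensors \cite{BY}. It describes several black holes whose momenta and spins are chosen independently in the two sectors.

\subsection{Reference GR solution}

We use the following standard facts on $(\Sigma,\hat\gamma)$, together with interior elliptic estimates \cite{GT,Bartnik}. A continuous, weakly subharmonic function that vanishes at infinity is nonpositive. For locally H\"older $h=O(r^{-4})$, the equation $-4\Delta w=h$ has a unique solution $w=\Gr h$ vanishing at infinity, and $\Gr h=O(r^{-1})$. For $\lambda>0$, the operator $\lambda-4\Delta$ has an order-preserving inverse on continuous functions vanishing at infinity. Finally, Kato's inequality $\Delta|w|\ge\operatorname{sgn}(w)\Delta w$ holds weakly for $w\in C^2$ \cite{Kato}.

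The size of the free data is measured by
\begin{equation}
F_0:=F(\cdot,1)+\tF(\cdot,1),\qquad \Psi:=1+\Gr F_0,\qquad \bar\Psi:=\sup\Psi .
\end{equation}
For dust at rest on flat space with $\kg=8\pi$, the function $2(\Psi-1)$ is the magnitude of the Newtonian potential. The reference GR solution is the unique positive solution of the Lichnerowicz equation
\begin{equation}
-4\Delta\psi=F(x,\psi),\qquad \psi\to1 .
\end{equation}
It satisfies $1\le\psi\le\Psi$.

\subsection{Bimetric polytrope}

Assume $m^2>0$, and choose a compact interval $I\subset(0,\infty)$ with $1$ in its interior on which $Q>0$. Define
\begin{equation}
Q_I:=\min_IQ,\qquad \varepsilon:=\frac{\sup F_0}{3(\kg+\kf)Q_I},\qquad
I_0:=[\bar\Psi^{-2},\bar\Psi^{2}]\cap[1-\varepsilon,1+\varepsilon].
\end{equation}
If $\tilde\sigma=0$, we remove the values $R>1$ from $I_0$.

By the \emph{large-mass limit} we mean $m\to\infty$ with the free data, $\kg$, $I$ and the ratios $\beta_1:\beta_2:\beta_3$ fixed. Then $\varepsilon=O(m^{-2})$. A special case is the GR limit, $\kf\to\infty$ at fixed $\beta_n$.

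\begin{theorem}\label{thm:main}
If $I_0\subset I$, then \eqref{eq:sys} has a smooth positive solution with $u,v\to1$ and $R\in I$, which shares all the symmetries of the free data. Every solution with $u,v\to1$ and $R\in I$ has the following properties.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $1\le u,v\le\Psi$ and $R\in I_0$.
\item The data are asymptotically flat, $u-v=O(r^{-4})$, and $E_g=E_f$ in each end. If $F_0$ has compact support, then $u-v=O(e^{-m'r})$ for all $m'<\sqrt{3/2}\,m$.
\item The distance from the reference GR solution obeys
\begin{equation}\label{eq:GR}
|u-\psi|\le\frac{\kg}{\kf}\,\bar\Psi^5\,(\Psi-1).
\end{equation}
\item In the large-mass limit, the solution is unique once $m$ is large enough.
\end{enumerate}
\end{theorem}

If $Q>0$ on $(0,\infty)$, we may take $I\supset[\bar\Psi^{-2},\bar\Psi^2]$, so there is no restriction on the free data. In any model with $m^2>0$, the hypothesis holds if either $\bar\Psi-1$ or $m^{-2}\sup F_0$ is below a constant that depends only on $\beta_1:\beta_2:\beta_3$.

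\begin{proof}
We first modify $Q$ outside $I$, extending it continuously by constants, and define $U,\tU$ by the integrals in \eqref{eq:U} and \eqref{eq:tU}. Then $Q\ge Q_I$ everywhere. Hence $U$ has the sign of $R-1$, while $\tU$ and $\Theta$ have the opposite sign. Since $R^2|1-R^{-3}|=|R-1|(R+1+R^{-1})\ge3|R-1|$, we also have
\begin{equation}\label{eq:Thbound}
|\Theta(R)|\ge3(\kg+\kf)Q_I\,|R-1|.
\end{equation}

\medskip\noindent\emph{A priori bounds.}
Let $(u,v)$ be a positive solution of the modified system with $u,v\to1$. At each point, the interaction term is nonnegative in the equation for the smaller of $u,v$, and nonpositive in the equation for the larger. By Kato's inequality, $\min(u,v)$ is superharmonic, so $u,v\ge1$. In the same way $-4\Delta\max(u,v)\le F_0$, so $u,v\le\Psi$.

If $R<1$ somewhere, then $v/u$ attains its minimum. At that point $\Delta v/v\ge\Delta u/u$, and \eqref{eq:sys} gives $u^4\Theta\le F/u$. Thus $\Theta\le\sup F_0$ there. At a maximum with $R>1$ we obtain instead $-u^4\Theta\le\tF/v\le\sup F_0$, which is impossible if $\tilde\sigma=0$. By \eqref{eq:Thbound}, $|R-1|\le\varepsilon$.

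We conclude that $R\in I_0\subset I$. The solutions of the modified system are therefore exactly the solutions of \eqref{eq:sys} with $R\in I$, and (a) holds.

\medskip\noindent\emph{Existence.}
We use monotone iteration \cite{Sattinger}. Denote the right-hand sides of \eqref{eq:sys} by $\mathcal F$ and $\tilde{\mathcal F}$. They satisfy
\begin{equation}
\partial_v\mathcal F=6\kg u^3v\,Q>0,\qquad \partial_u\tilde{\mathcal F}=6\kf u^5v^{-1}Q>0 .
\end{equation}
For a large constant $\lambda$, both $\mathcal F+\lambda u$ and $\tilde{\mathcal F}+\lambda v$ are thus nondecreasing in $u$ and in $v$ on $[1,\bar\Psi]^2$. The iteration
\begin{equation}
(\lambda-4\Delta)u_{j+1}=\lambda u_j+\mathcal F(x,u_j,v_j),\qquad
(\lambda-4\Delta)v_{j+1}=\lambda v_j+\tilde{\mathcal F}(x,u_j,v_j),
\end{equation}
with $u_{j+1},v_{j+1}\to1$, preserves the componentwise order.

The interaction vanishes for $u=v$. Hence $(1,1)$ is a subsolution and $(\Psi,\Psi)$ is a supersolution. The iterates starting from the former increase, those starting from the latter decrease, and all of them lie between $1$ and $\Psi$. By interior estimates, the two sequences converge to classical solutions, which tend to $1$ at infinity. These are smooth because $R\in I$. By (a) and induction, every solution lies between them. The iteration commutes with the symmetries of the free data, so both limits share these symmetries.

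\medskip\noindent\emph{Asymptotics.}
The difference $z=u-v$ satisfies
\begin{equation}\label{eq:z}
-4\Delta z+\Lambda z=F-\tF,\qquad
\Lambda(u,v):=\frac{\kf v^5\tU-\kg u^5U}{u-v}.
\end{equation}
The function $\Lambda$ is smooth and positive on the compact convex set $\Omega=\{1\le u,v\le\bar\Psi,\ R\in I\}$, and $\Lambda(1,1)=6m^2$. Comparison in each end with a large multiple of $r^{-4}$ gives $z=O(r^{-4})$. For compactly supported $F_0$, we compare with $e^{-m'r}$ instead.

Interior estimates on unit balls show that $\hat\nabla z=O(r^{-4})$ and that $\hat\nabla u,\hat\nabla v$ are bounded. Hence $\mathcal F,\tilde{\mathcal F}$ and their gradients are $O(r^{-4})$. Since $u-1$ and $v-1$ are $O(r^{-1})$ by (a), Schauder estimates on balls of radius $r/2$ improve this to $O_2(r^{-1})$. The data are thus asymptotically flat. The difference $E_g-E_f$ is proportional to the flux of $\hat\nabla z$ at infinity, which vanishes. This proves (b).

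\medskip\noindent\emph{Comparison with GR.}
Kato's inequality applied to \eqref{eq:z} gives $-4\Delta|z|+\Lambda|z|\le F_0$, and therefore
\begin{equation}\label{eq:Gz}
\Gr(\Lambda|z|)\le\Psi-1 .
\end{equation}
By the mean value theorem, $|U|=t^4|\tU|$ for some $t$ between $1$ and $R$. Consequently,
\begin{equation}
u^5|U|\le\max\big(R^{-5/2},R^{3/2}\big)\,v^5|\tU|\le\bar\Psi^5v^5|\tU|\le\bar\Psi^5\kf^{-1}\Lambda|z| .
\end{equation}
Since $F$ is nonincreasing, Kato's inequality also gives $-4\Delta|u-\psi|\le\kg u^5|U|$. Combining these estimates with \eqref{eq:Gz} proves (c).

\medskip\noindent\emph{Uniqueness.}
Let $(u_1,v_1)\le(u_2,v_2)$ be the two limits of the iteration. Set $a=u_2-u_1$, $b=v_2-v_1$ and $\mathcal N=\sup(a+b)$. Below, $C$ denotes constants that stay bounded in the large-mass limit.

By (a), $|z_i|\le Cm^{-2}$. The function $\Lambda/m^2$ is a convex combination of two fixed smooth positive functions on $\Omega$. Subtracting the two equations \eqref{eq:z} gives
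\begin{equation}
\big|(-4\Delta+\Lambda_2)(a-b)\big|\le|\Lambda_2-\Lambda_1|\,|z_1|+C\mathcal N\le C\mathcal N .
\end{equation}
By the maximum principle, $|a-b|\le Cm^{-2}\mathcal N$.

Next, $u^5U+v^5\tU$ vanishes to second order at $u=v$. It therefore equals $Q(1)z^2\mathcal H(u,v)$ for a fixed smooth function $\mathcal H$. Put $w=\theta_ga+\theta_fb$. Using the monotonicity of $F,\tF$ and $\bar\kappa Q(1)\le m^2$, we find
\begin{equation}
-4\Delta w\le m^2\big|z_2^2\mathcal H_2-z_1^2\mathcal H_1\big|
\le Cm^2\big[(|z_1|+|z_2|)\,|a-b|+z_1^2\mathcal N\big]
\le C\mathcal N(|z_1|+|z_2|).
\end{equation}
By \eqref{eq:Gz}, $\Gr|z_i|\le Cm^{-2}$, so $w\le Cm^{-2}\mathcal N$. Since $a+b\le2w+|a-b|$, we obtain $\mathcal N\le Cm^{-2}\mathcal N$. For large $m$ this forces $\mathcal N=0$.
\end{proof}

\paragraph{The sign of $m^2$.}
For $m^2>0$, the linearization of \eqref{eq:z} has the growing solution $r^{-1}e^{\sqrt{3/2}\,mr}$. An outward integration from freely chosen central values, as in \cite{KTHM}, is therefore not expected to reach the flat asymptotics. In theorem~\ref{thm:main}, the central values are determined by the boundary value problem. For $m^2<0$ the linearized solutions oscillate and decay, but too slowly.

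\begin{proposition}\label{prop:tach}
Let $m^2<0$, and let $(u,v)$ be a radial solution of \eqref{eq:sys} on flat $\mathbb R^3$ with $u,v\to1$ and $F_0=0$ for $r\ge r_0$. If both ADM energies are finite, then $u=v$ for $r\ge r_0$. In particular, the only regular vacuum polytrope with finite energies is flat space.
\end{proposition}

\begin{proof}
The energies are the limits of $-2r^2u'$ and $-2r^2v'$, so $u',v'=O(r^{-2})$. For $r\ge r_0$, the function $\zeta=r(u-v)$ solves $\zeta''=\frac14\Lambda\zeta$, where $\Lambda\to6m^2<0$ and $\Lambda'=O(r^{-2})$. Moreover, $\zeta'\to0$.

At large $r$, the quantity $H=\zeta'^2-\frac14\Lambda\zeta^2$ is nonnegative and obeys $|H'|\le Cr^{-2}H$. Unless $\zeta\equiv0$, it has a positive limit. Then $\zeta$ and $\zeta''$ have nonzero limits, which contradicts $\zeta'\to0$. In vacuum we may take $r_0=0$, and then $u=v$ is harmonic and equal to $1$.
\end{proof}

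\section{Properties of the initial data}\label{sec:prop}

\subsection{Ratio of lapses}

The preservation of the additional constraint determines $c$ \cite{HL,KLT}. A development with the principal square root requires $0<c<\infty$. To state the relation, define
\begin{equation}
\omega:=\log R,\qquad q:=\frac{RQ'}{Q},\qquad \nu:=Rq'+\frac q2-q^2,\qquad
\mu^2:=Q\Big(\kg R+\frac{\kf}{R}\Big),
\end{equation}
where primes are derivatives with respect to $R$. Let $J^{\mathrm m}\ge0$ be the trace of the spatial stress of the dust, and set
\begin{subequations}\label{eq:W}
\begin{align}
\W_g&:=\tfrac32\mu^2-\kg U+\tfrac{2-q}{2}\,\Theta+\tfrac{\kg}{2}\big[(q-1)\rmt+J^{\mathrm m}\big]\nonumber\\
&\qquad+\tfrac{2-q}{4}\,|K-R\tK|^2+(\nu+3q-3)\,|D\omega|^2,\\
\W_f&:=\tfrac32\mu^2-\kf R^2\tU-\tfrac q2\,\Theta+\tfrac{\kg}{2}\,q\,\rmt+\tfrac q4\,|K-R\tK|^2+\nu\,|D\omega|^2 .
\end{align}
\end{subequations}

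\begin{theorem}\label{thm:lapse}
Any smooth development of the data of theorem~\ref{thm:main} satisfies
\begin{equation}\label{eq:ratio}
c\,\W_f=R\,\W_g\qquad\text{on }\Sigma .
\end{equation}
This equation has a unique solution $c$, bounded above and bounded away from zero, in each of the following cases.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item The mass $m$ is large enough in the large-mass limit. Then $c=1+O(m^{-2})$ uniformly.
\item The model satisfies $1<q(1)<2$ and $\nu(1)>0$, and $\bar\Psi\le\Psi_*$. The constant $\Psi_*>1$ depends only on $\beta_1:\beta_2:\beta_3$.
\end{enumerate}
\end{theorem}

\begin{proof}
Equation \eqref{eq:ratio} is derived in appendix~\ref{app}. The functions $\W_g,\W_f$ are bounded because the data are asymptotically flat, so it remains to bound them from below.

In case (a), $R-1=O(m^{-2})$. Hence $\kg U$, $\kf\tU$ and $\Theta$ are $O(1)$, and $\mu^2=m^2+O(1)$. By \eqref{eq:sys}, $\Delta u$ and $\Delta v$ are bounded independently of $m$, and by interior estimates so is $D\omega$. Thus both $\W_g$ and $\W_f$ equal $\frac32m^2+O(1)$.

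In case (b), consider the sum of the first three terms of $\W_g$ or $\W_f$, divided by $m^2$. It is a convex combination of two continuous functions of $R$ that depend only on the ratios of the $\beta_n$ and equal $3/2$ at $R=1$. Choose $\Psi_*$ so that on $[\Psi_*^{-2},\Psi_*^2]$ these functions exceed $1$, and $Q>0$, $1<q<2$, $\nu>0$. All remaining terms in \eqref{eq:W} are then nonnegative, so $\W_g,\W_f\ge m^2$.
\end{proof}

The conditions in (b) define a nonempty open set of models. For example, $(\beta_1,\beta_2,\beta_3)=(6,-5,8)$ gives $q(1)=3/2$ and $\nu(1)=7/4$, with $Q>0$ for all $R$. Case (b) places no restriction on $m$, on $\kg/\kf$, or on the density in units of $m^2$.

In the GR limit, (a) and \eqref{eq:src} show that the whole tensor $V_g$ is $O(\kf^{-1})$ on $\Sigma$. This is the counterpart, at the initial instant, of the GR-like collapse observed numerically in \cite{KTHM}.

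\subsection{Positive energy}

The bimetric densities $U$ and $\tU$ have opposite signs, so the positive mass theorem need not apply to either metric. We apply it to a mean of the two. We use it in the following form \cite{SY,Witten,Bartnik}: an asymptotically flat three-manifold with nonnegative integrable scalar curvature has nonnegative energy in each end, and it is Euclidean space if one of these energies vanishes.

\begin{theorem}\label{thm:pos}
Consider any asymptotically flat solution of the constraints with $p=0$, $k=\tilde k=0$, $\rmt\ge0$ and $\varphi=R^2\gamma$. Assume that $Q>0$ on the closure of the range of $R$. Then the harmonic mean
\begin{equation}
\bar\gamma:=\big(\theta_g\gamma^{-1}+\theta_f\varphi^{-1}\big)^{-1}
\end{equation}
has nonnegative scalar curvature, and $E_g=E_f\ge0$ in each end. If the energy of one end vanishes, then $\gamma=\varphi$ is Euclidean and $K=\tK=0$, $\rmt=0$.
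\end{theorem}

\begin{proof}
For a positive function $\phi$, the metric $\phi^{-1}\gamma$ has scalar curvature
\begin{equation}
\phi\,\Sc_\gamma+2D^2\phi-\tfrac52\,\phi^{-1}|D\phi|^2 .
\end{equation}
The metrics $\varphi$ and $\bar\gamma$ correspond to $\phi_f=R^{-2}$ and $\bar\phi=\theta_g+\theta_f\phi_f$. Using the scalar constraints, we obtain
\begin{align}
\Sc_{\bar\gamma}&=\theta_g\Sc_\gamma+\theta_f\Sc_\varphi+\frac52\,\theta_g\theta_f\frac{|D\phi_f|^2}{\bar\phi\,\phi_f}\nonumber\\
&=2\bar\kappa\,(\rmt+U+\tU)+\theta_g|K|^2+\theta_f|\tK|^2+\frac52\,\theta_g\theta_f\frac{|D\phi_f|^2}{\bar\phi\,\phi_f}.\label{eq:mean}
\end{align}
Every term is nonnegative, because
\begin{equation}
U+\tU=3\int_1^RQ(t)\,(1-t^{-4})\,\dd t\ \ge\ 0,
\end{equation}
with equality only for $R=1$.

The scalar constraint \eqref{eq:Cg} gives $U(R)=O(r^{-4})$, so $R-1=O(r^{-4})$. Interpolating on unit balls with $\partial^2R=O(r^{-3})$ gives $\partial R=O(r^{-3})$. Hence $\gamma$, $\varphi$ and $\bar\gamma$ have the same ADM energy, and $\Sc_{\bar\gamma}$ is integrable. By the positive mass theorem, this energy is nonnegative. If it vanishes, then $\bar\gamma$ is Euclidean and every term in \eqref{eq:mean} is zero.
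\end{proof}

In particular, the conformal class of such data has positive Yamabe type, which is the condition for it to contain a scalar-flat metric \cite{CantorBrill,Maxwell}. The choice of background in section~\ref{sec:id} is therefore necessary as well as sufficient, as it is in GR.

The idea of passing to an intermediate conformal metric comes from the conformal positive mass theorems of Simon \cite{Simon}; see also \cite{TW}. Those theorems require a sign for a combination of $\Sc_\gamma$ and $R^2\Sc_\varphi$, and they do not apply here. In the $\beta_1$-model, for instance, $U+R^2\tU=-\beta_1(R-1)^3/R$ changes sign.

\subsection{Negative energy}

We now drop the conformal relation.

\begin{theorem}\label{thm:neg}
Let $m^2>0$ and $(\beta_1,\beta_3)\neq(0,0)$. The vacuum constraints have a smooth, complete, spherically symmetric solution on $\mathbb R^3$ with $K=\tK=0$ and $p=0$, such that outside a ball $\gamma=\varphi$ is the spatial Schwarzschild metric with negative mass.
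\end{theorem}

\begin{proof}
By the symmetry $g\leftrightarrow f$, $\beta_n\leftrightarrow\beta_{4-n}$ of the vacuum equations, we may assume $\beta_1\ne0$. Only the two scalar constraints have to be solved.

\medskip\noindent\emph{Reduction.}
We call a smooth function $y(x)$ on $[0,\infty)$ a \emph{profile} if $y'>0$ and if $R:=y/x$ equals $1$ outside a compact subset of $(0,\infty)$. Primes now denote $\dd/\dd x$. For a profile and a length $L>0$, put
\begin{equation}
\gamma=L^2\big(N^{-2}\dd x^2+x^2\dd\Omega^2\big),\qquad
\varphi=L^2\big(\tN^{-2}\dd y^2+y^2\dd\Omega^2\big).
\end{equation}
The eigenvalues of $X$ are $X_1=y'N/\tN$ and $R$, the latter twice. Hence
\begin{equation}
\rb=U+(X_1-R)\,Q,\qquad \trb=\tU+(X_1^{-1}-R^{-1})\,Q/R^2,
\end{equation}
and the scalar constraints read
\begin{equation}
[x(1-N^2)]'=L^2\kg x^2\rb,\qquad [y(1-\tN^2)]'=L^2\kf y^2y'\trb .
\end{equation}

We subtract a total derivative from each source, as was done for a flat reference metric in \cite{Volkov}. That is, we introduce $a(x)$ and $\tilde a(x)$ by
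\begin{equation}
N^2=1-L^2\kg\Big(\frac{x^2U}{3}+\frac{L^2a}{x}\Big),\qquad
\tN^2=1-L^2\kf\Big(\frac{y^2\tU}{3}+\frac{L^2\tilde a}{y}\Big).
\end{equation}
By \eqref{eq:U} and \eqref{eq:tU}, the constraints become
\begin{equation}\label{eq:ode}
a'=\frac{x^2Qy'}{\tN}\,Z,\qquad \tilde a'=-\frac{x^2Q}{N}\,Z,\qquad
Z:=\frac{N-\tN}{L^2}=\frac{\frac13x^2\Theta+L^2(\kf\tilde a/y-\kg a/x)}{N+\tN}.
\end{equation}
We take $a=\tilde a=0$ near the center, where both metrics are then flat.

The system \eqref{eq:ode} is smooth in $L^2$ up to $L=0$, a limit akin to the decoupling limit of \cite{FT}. At $L=0$ it reduces to $a'=\frac16x^4\chi y'$ and $\tilde a'=-\frac16x^4\chi$, where $\chi(R):=Q\Theta$. At a point beyond the support of $R-1$, define $\mathcal E=a+\tilde a$ and $\mathcal D=\kg a-\kf\tilde a$. Using $y'=R+xR'$ and integrating by parts, we find for $L=0$,
\begin{gather}
\mathcal E=\frac16\int_0^\infty x^4\,\Phi(R)\,\dd x,\qquad
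\Phi(R):=(R-1)\chi(R)-5\int_1^R\chi(t)\,\dd t,\\
\mathcal D=\frac16\int_0^\infty x^4\chi(R)\,(\kg y'+\kf)\,\dd x .
\end{gather}
We need a profile with $\mathcal E<0$ and $\mathcal D=0$.

\medskip\noindent\emph{Making $\mathcal E$ negative.}
As $R\to0$, we have $\chi=\kf\beta_1^2/R+O(1)$, so $\Phi=-\kf\beta_1^2/R+O(|\log R|)$. Fix $R_0\in(0,1)$ with $\Phi(R_0)<0$. For every small $\eta>0$ there is a profile with $R_0\le R\le1$, such that $R=R_0$ on $[\eta,1-\eta]$ and $R=1$ for $x\ge1$. As $\eta\to0$, its value of $\mathcal E$ tends to $\Phi(R_0)/30$. We fix such a profile with $\mathcal E=\mathcal E_0<0$, and denote its value of $\mathcal D$ by $\mathcal D_0$.

\medskip\noindent\emph{Matching the masses.}
Choose $h\in C_c^\infty(1,2)$ with $\int t^4h(t)\,\dd t=1$, and $s_0>2|\mathcal D_0|/m^4$. For large $x_1$ and $|s|\le s_0$, modify the profile on $[x_1,2x_1]$ by setting
\begin{equation}
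R=1+s\,x_1^{-5}\,h(x/x_1).
\end{equation}
On this interval $y'=1+O(x_1^{-5})>0$. Near $R=1$, we have $\chi=-3m^2Q(1)(R-1)+O((R-1)^2)$ and $\Phi=O((R-1)^2)$. Therefore, at $L=0$ and uniformly in $s$,
\begin{equation}
\mathcal E=\mathcal E_0+O(x_1^{-5}),\qquad
\mathcal D=\mathcal D_0-\tfrac12m^4s+O(x_1^{-5}).
\end{equation}
Fix $x_1$ so large that $\mathcal E<0$ for all $|s|\le s_0$ and that $\mathcal D$ has opposite signs at $s=\pm s_0$.

For small $L>0$, the solution of \eqref{eq:ode} exists on $[0,2x_1]$, has $N,\tN$ close to $1$, and depends continuously on $(s,L)$. The two sign properties thus persist for $\mathcal E$ and $\mathcal D$ evaluated at $x=2x_1$. By the intermediate value theorem, there is an $s$ with $\mathcal D=0$ and $\mathcal E<0$.

For $x\ge2x_1$ we have $y=x$ and $U=\tU=0$. Since $\mathcal D=0$, the constant continuation of $a,\tilde a$ gives $N=\tN$ and solves \eqref{eq:ode}. In this region $\gamma=\varphi$ and
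\begin{equation}
N^2=1-\frac{2M}{Lx},\qquad 2M=L^5\bar\kappa\,\mathcal E<0.\qedhere
\end{equation}
\end{proof}

If $Q>0$ on $(0,\infty)$, as in the $\beta_1$-model, these data satisfy the hypotheses of theorem~\ref{thm:pos} apart from the conformal relation. Regularity, asymptotic flatness and the constraints therefore do not imply positive energy. In this form, the bimetric analogue of the expectation in \cite{Volkov} is false.

\section{Discussion and outlook}\label{sec:disc}

The results of this paper are:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item an extension of the conformal method to the HR theory, which gives asymptotically flat data with a real graviton mass, without symmetry, and of any size when $Q>0$;
\item an explicit bound on the departure from GR, uniform in the graviton mass;
\item the ratio of lapses in closed form, with sufficient conditions for its positivity;
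\item a positive energy theorem for conformally related maximal data, and counterexamples outside this class.
\end{enumerate}

All of these statements concern the initial slice. We have not constructed a time development, and a positive ratio of lapses is only a necessary condition for one. The data are natural input for the evolution scheme of \cite{BSSN}. For compactly supported sources, the two metrics approach each other exponentially fast, so the oscillating tails of \cite{KTHM} are absent. The iteration in the proof of theorem~\ref{thm:main} also provides upper and lower bounds for the solution at every step.

Three questions remain open. First, we have proved uniqueness only for large $m$. Second, theorem~\ref{thm:neg} does not cover the model with $\beta_1=\beta_3=0$. Third, its proof does not control the ratio of lapses, so we do not claim that the negative energy data can be evolved. A general positive energy theorem may still hold for data with $0<c<\infty$, but theorem~\ref{thm:neg} shows that its proof must use more than the constraints.

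\appendix
\section{The additional constraint and its preservation}\label{app}

We use Gaussian coordinates for $g$, so that $g=-\dd t^2+\gamma_{ij}\dd x^i\dd x^j$. The metric $f$ has lapse $c$ and shift $b^i$. Since $gS$ is symmetric, we can write
\begin{equation}
S^0{}_0=s,\qquad S^0{}_i=\eta_i,\qquad S^i{}_0=-\eta^i,\qquad S^i{}_j=X^i{}_j .
\end{equation}
The condition $p=0$ means that $\eta=0$ at $t=0$. From $f=gS^2$ we get
\begin{equation}\label{eq:A}
A:=\gamma^{-1}\varphi=X^2-\eta\otimes\eta,\qquad b=-A^{-1}(s+X)\eta,\qquad s=c+O(t^2).
\end{equation}
The projections of $V_g$ are
\begin{equation}
\rb=\sum_{n=0}^3\beta_ne_n(X),\qquad j^{\mathrm b}=\mathsf Q\,\eta,\qquad J^{\mathrm b}=-\rb+(X-c)\mathsf Q+O(t^2).
\end{equation}
With dots for time derivatives, the law $\nabla\cdot V_g=0$ reads
\begin{equation}\label{eq:cons}
\dot\rho^{\mathrm b}=k\rb+\tr(KJ^{\mathrm b})-D\cdot j^{\mathrm b},\qquad
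\partial_tj^{\mathrm b}_i=k\,j^{\mathrm b}_i-D_l(J^{\mathrm b})^l{}_i .
\end{equation}
The definition of the extrinsic curvatures gives
\begin{equation}\label{eq:Adot}
\dot A=2KA-2cA\tK+\gamma^{-1}\mathcal L_b\varphi .
\end{equation}

\paragraph{The constraint.}
At $t=0$, equations \eqref{eq:A} and \eqref{eq:Adot} give $\dot\rho^{\mathrm b}=\tr(\mathsf Q\dot X)=\tr[\mathsf QX(K-c\tK)]$. The right-hand side of the first equation in \eqref{eq:cons} is $\tr[\mathsf Q(X-c)K]$. The difference is $c\tr[\mathsf Q(K-X\tK)]$, which yields \eqref{eq:C2}.

\paragraph{The ratio of lapses.}
Now let $X=R$ and $k=\tilde k=0$ at $t=0$. All the following equations hold at $t=0$. The second equation in \eqref{eq:cons} becomes $Q\dot\eta=D[U-(R-c)Q]$, that is,
\begin{equation}\label{eq:eta}
\dot\eta=Dc+[(2-q)R+qc]\,D\omega,\qquad \dot b=-R^{-2}(c+R)\,\dot\eta .
\end{equation}
Put $B=K-c\tK$, which is trace-free. Then $\dot X=RB$ and $\dot{\mathsf Q}=-\frac12Q'\dot X=-\frac12qQB$. Computing $\tr\ddot A$ from both \eqref{eq:A} and \eqref{eq:Adot} gives
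\begin{equation}
\tr\ddot X=R\big(\dot k-c\,\partial_t\tilde k+\tilde D\cdot\dot b+|B|^2\big)+R^{-1}|\dot\eta|^2,\qquad
\tilde D\cdot\dot b=R^{-3}D\cdot(R^3\dot b).
\end{equation}
The time derivative of the first equation in \eqref{eq:cons}, divided by $Q$, is
\begin{equation}
\tr\ddot X-\tfrac q2R\,|B|^2=(R-c)\,\dot k+\big[R-\tfrac q2(R-c)\big]K\cdot B-D\cdot\dot\eta-q\,\dot\eta\cdot D\omega .
\end{equation}
We insert the two preceding displays and multiply by $R/c$. With $\bar K:=R\tK$, the result is
\begin{equation}\label{eq:pres}
R\dot k-R^2\partial_t\tilde k=D\cdot\dot\eta+(1-q)\,\dot\eta\cdot D\omega+(RK-c\bar K)\cdot\big[\tfrac q2K+(1-\tfrac q2)\bar K\big].
\end{equation}

The Raychaudhuri equations of the two sectors, with the sources \eqref{eq:src}, are
\begin{align}
\dot k&=|K|^2+\tfrac12\kg\big[\rmt+J^{\mathrm m}-2U+3(R-c)Q\big],\\
R^2\partial_t\tilde k&=-D^2c-D\omega\cdot Dc+c\,|\bar K|^2-c\,\kf R^2\tU-\tfrac32\kf(R-c)Q/R .
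\end{align}
From \eqref{eq:eta} we also have
\begin{align}
D\cdot\dot\eta+(1-q)\,\dot\eta\cdot D\omega={}&D^2c+D\omega\cdot Dc+[(2-q)R+qc]\,D^2\omega\nonumber\\
&+\big[R\big((2-q)^2-Rq'\big)+c\,(Rq'+q-q^2)\big]|D\omega|^2 .
\end{align}
All derivatives of $c$ cancel in \eqref{eq:pres}. What remains is $R\W_g=c\W_f$, with
\begin{align}
\W_g&=\tfrac32\mu^2+\tfrac{\kg}{2}(\rmt+J^{\mathrm m}-2U)+\tfrac{2-q}{2}K\cdot(K-\bar K)\nonumber\\
&\qquad-(2-q)D^2\omega+\big[Rq'-(2-q)^2\big]|D\omega|^2,\\
\W_f&=\tfrac32\mu^2-\kf R^2\tU-\tfrac q2\bar K\cdot(K-\bar K)+qD^2\omega+(Rq'+q-q^2)|D\omega|^2 .
\end{align}
Finally, the scalar constraints and $R^2\Sc_\varphi=\Sc_\gamma-4D^2\omega-2|D\omega|^2$ give
\begin{equation}
D^2\omega=\tfrac12(\kg\rmt-\Theta)+\tfrac14\big(|K|^2-|\bar K|^2\big)-\tfrac12|D\omega|^2 .
\end{equation}
Substituting this expression completes the squares $|K-\bar K|^2$ and yields \eqref{eq:W}.

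\begin{thebibliography}{99}
\small
\bibitem{Lich} A.~Lichnerowicz, \emph{L'int\'egration des \'equations de la gravitation relativiste et le probl\`eme des $n$ corps}, J. Math. Pures Appl. \textbf{23} (1944) 37.
\bibitem{York} J.~W.~York, \emph{Kinematics and dynamics of general relativity}, in \emph{Sources of Gravitational Radiation}, Cambridge University Press (1979).
\bibitem{CantorBrill} M.~Cantor and D.~Brill, \emph{The Laplacian on asymptotically flat manifolds and the specification of scalar curvature}, Compositio Math. \textbf{43} (1981) 317.
\bibitem{Maxwell} D.~Maxwell, \emph{Solutions of the Einstein constraint equations with apparent horizon boundaries}, Commun. Math. Phys. \textbf{253} (2005) 561.
\bibitem{HR} S.~F.~Hassan and R.~A.~Rosen, \emph{Bimetric gravity from ghost-free massive gravity}, arXiv:1109.3515.
\bibitem{HK} S.~F.~Hassan and M.~Kocic, \emph{On the local structure of spacetime in ghost-free bimetric theory and massive gravity}, arXiv:1706.07806.
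\bibitem{HL} S.~F.~Hassan and A.~Lundkvist, \emph{Analysis of constraints and their algebra in bimetric theory}, arXiv:1802.07267.
\bibitem{KTHM} M.~Kocic, F.~Torsello, M.~H\"og\aa s and E.~M\"ortsell, \emph{Spherical dust collapse in bimetric relativity: Bimetric polytropes}, arXiv:1904.08617.
\bibitem{Kocic} M.~Kocic, \emph{Geometric mean of bimetric spacetimes}, arXiv:1803.09752.
\bibitem{KLT} M.~Kocic, A.~Lundkvist and F.~Torsello, \emph{On the ratio of lapses in bimetric relativity}, arXiv:1903.09646.
\bibitem{HTM} M.~H\"og\aa s, F.~Torsello and E.~M\"ortsell, \emph{On the stability of bimetric structure formation}, arXiv:1910.01651.
\bibitem{Volkov} M.~S.~Volkov, \emph{Energy in ghost-free massive gravity theory}, arXiv:1404.2291; \emph{Stability of Minkowski space in ghost-free massive gravity theory}, arXiv:1402.2953.
\bibitem{AKW} E.~Albertini, J.~Ko\.zuszek and T.~Wiseman, \emph{Dynamics of dRGT ghost-free massive gravity in spherical symmetry}, arXiv:2409.18802.
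\bibitem{HSS} S.~F.~Hassan, A.~Schmidt-May and M.~von Strauss, \emph{On consistent theories of massive spin-2 fields coupled to gravity}, arXiv:1208.1515.
\bibitem{BL} D.~R.~Brill and R.~W.~Lindquist, \emph{Interaction energy in geometrostatics}, Phys. Rev. \textbf{131} (1963) 471.
\bibitem{BY} J.~M.~Bowen and J.~W.~York, \emph{Time-asymmetric initial data for black holes and black-hole collisions}, Phys. Rev. D \textbf{21} (1980) 2047.
\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer (2001).
\bibitem{Bartnik} R.~Bartnik, \emph{The mass of an asymptotically flat manifold}, Commun. Pure Appl. Math. \textbf{39} (1986) 661.
\bibitem{Kato} T.~Kato, \emph{Schr\"odinger operators with singular potentials}, Israel J. Math. \textbf{13} (1972) 135.
\bibitem{Sattinger} D.~H.~Sattinger, \emph{Monotone methods in nonlinear elliptic and parabolic boundary value problems}, Indiana Univ. Math. J. \textbf{21} (1972) 979.
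\bibitem{SY} R.~Schoen and S.-T.~Yau, \emph{On the proof of the positive mass conjecture in general relativity}, Commun. Math. Phys. \textbf{65} (1979) 45.
\bibitem{Witten} E.~Witten, \emph{A new proof of the positive energy theorem}, Commun. Math. Phys. \textbf{80} (1981) 381.
\bibitem{Simon} W.~Simon, \emph{Conformal positive mass theorems}, arXiv:gr-qc/0003106.
\bibitem{TW} L.-F.~Tam and Q.~Wang, \emph{Some conformal positive mass theorems}, arXiv:1607.00717.
\bibitem{FT} M.~Fasiello and A.~J.~Tolley, \emph{Cosmological stability bound in massive gravity and bigravity}, arXiv:1308.1647.
\bibitem{BSSN} F.~Torsello, M.~Kocic, M.~H\"og\aa s and E.~M\"ortsell, \emph{Covariant BSSN formulation in bimetric relativity}, arXiv:1904.07869.
\end{thebibliography}

\end{document}
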